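\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\ccc}{{\mathfrak c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
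\newtheorem{step}[equation]{}
\newtheorem{remark}[equation]{Remark}

\title[Large anticanonical Seshadri constants]
{On varieties with large anticanonical\\ Seshadri constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a normal projective variety of dimension $n$ is of
Fano type if the moving Seshadri constant of its anticanonical
divisor is at least $n$. This answers a question of Zhuang. We
also prove that the variety is rational if this constant is
greater than $n-\frac12$.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a normal projective variety of dimension $n$ over
$\CC$, let $L$ be a $\QQ$-divisor on $X$, and let $x\in X$ be a
smooth point. For $mL$ integral, denote by $s(mL,x)$ the largest
$s$ such that the global sections of $\OOO_X(mL)$ generate
$s$-jets at $x$. The number
\[
\ep(L,x)=\limsup_{m\to\infty}\frac{s(mL,x)}{m}
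\]
is the \emph{moving Seshadri constant} of $L$ at $x$. We write
$\ep(L)$ for its maximum over $x$ and put $\ep(X)=\ep(-K_X)$.

We study varieties for which $\ep(X)$ is close to $n$. No
condition is imposed on the singularities, and $-K_X$ need not be
nef or $\QQ$-Cartier. The following results are due to Liu and
Zhuang. For smooth Fano varieties see \cite{BCW} and \cite{BS}.

\begin{theorem}
\label{th-known}
Let $X$ be a normal projective variety of dimension $n$.
\begin{enumerate}
\item[(i)]
If $\ep(X)>n$, then $X\simeq\PP^n$ \textup{(\cite[Th.~2]{LZ},
\cite[Th.~1.7]{Z})}.
\item[(ii)]
Fano varieties with klt singularities and $\ep(X)=n$ form five
explicit series \textup{\cite[Th.~3]{LZ}}. All of them are
rational \textup{\cite[\S 1]{Z}}.
\item[(iii)]
If $\ep(X)>n-1$, then $X$ is birational to a Fano variety with
terminal singularities \textup{\cite[Th.~3.7]{Z}}.
\end{enumerate}
\end{theorem}

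\begin{examples}
\label{ex-intro}
(i) For a well-formed $X=\PP(1,a_1,\dots,a_n)$ with
$a_1\le\dots\le a_n$ one has $\ep(X)=(1+\sum a_i)/a_n$, see
\cite[Ex.~1.3]{Z}. For instance, $\PP(1,2,2,3,3)$ is a terminal
fourfold with $\ep(X)=11/3$.

(ii) For every $\eta>0$ there are $n$-dimensional Fano varieties
with $\ep(X)>n-\eta$ which are not log canonical
\cite[Th.~1.8]{Z}.

(iii) A smooth cubic threefold has $\ep(X)=2=n-1$ and is not
rational.
\end{examples}

Recall that $X$ is \emph{of Fano type} if there is a klt pair
$(X,\Delta)$ with $-(K_X+\Delta)$ ample. Zhuang asked whether
$\ep(X)=n$ implies that $X$ is of Fano type, and whether
$\ep(X)>n-1$ implies that $X$ is rational
\cite[\S 1 and Questions 8.2, 8.3]{Z}. We answer the first
question completely.

\begin{theorem}
\label{th-Fano}
A normal projective variety $X$ of dimension $n$ with
$\ep(X)\ge n$ is of Fano type.
\end{theorem}

\begin{corollary}
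\label{cor-model}
If $\ep(X)=n$, then the anticanonical ring of $X$ is finitely
generated, and its $\operatorname{Proj}$ belongs to one of the
five series in Theorem \textup{\ref{th-known}(ii)}.
\end{corollary}

For the second question we prove the following.

\begin{theorem}
\label{th-rational}
A normal projective variety $X$ of dimension $n$ with
$\ep(X)>n-\frac12$ is rational.
\end{theorem}

\begin{remark}
(i) The bound in Theorem \ref{th-Fano} is sharp by Example
\ref{ex-intro}(ii). Zhuang \cite[Th.~1.8, 1.10]{Z} proved this
theorem in four cases: $X$ is a surface;
$\operatorname{vol}(-K_X)>n^n$; some $-(K_X+D)$ with $D\ge 0$ is
nef and has Seshadri constant at least $n$; $X$ has a birational
contraction onto $\PP^n$.

(ii) For singular varieties of dimension $n\ge 3$, rationality was
known when $\ep(X)\ge n$. Theorem \ref{th-rational} is only a
partial answer to the second question: we do not settle the range
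$n-1<\ep(X)\le n-\frac12$. Example \ref{ex-limit} shows why our
argument stops at $n-\frac12$.
\end{remark}

To prove Theorem \ref{th-Fano}, we extract a divisor $F$ at which
all plurianticanonical systems are non-canonical and run the
$(-F)$-MMP. For a single linear system on a threefold this
technique appears in \cite{A} and \cite[\S 3]{P}. Here $F$ is
found by means of a theorem of Xu \cite{X}. To prove Theorem
\ref{th-rational}, we study the second extremal contraction of the
blowup of a very general point, as in \cite{BCW} and \cite{LZ}. In
our range this contraction is small. We show that a flipping curve
has exactly one singular point of the ambient variety on it, and
that its deformations through this point give a ruling with
rational base.

\section{Preliminaries}
\subsection*{Notation}
We use the terminology of \cite{KM}. Discrepancies are denoted by
$a(G,X,\Delta)$, and $A_X(v)$ is the log discrepancy of a
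valuation $v$. Thus $A_X(\ord_G)=a(G,X)+1$. A \emph{birational
contraction} is a birational map whose inverse contracts no
divisors. A \emph{terminal modification} of $X$ is a projective
birational morphism $X'\to X$ such that $X'$ is $\QQ$-factorial
and terminal and $K_{X'}$ is relatively nef. It exists by
\cite{BCHM}.

\subsection*{Seshadri constants}
If $L$ is ample, then $\ep(L,x)$ is the largest $t$ such that
$\sigma^*L-tE$ is nef, where $\sigma$ is the blowup of $x$ and $E$
is its exceptional divisor. We need the following properties.

\begin{lemma}[{\cite[\S 3]{Z}}]
\label{lemma-Ses}
\textup{(i)} For a very general $x$ we have $\ep(L,x)=\ep(L)$.

\textup{(ii)} If $L$ is $\QQ$-Cartier and $x$ is a smooth point
both of $X$ and of a subvariety $\Phi$ of positive dimension, then
$\ep(L|_\Phi,x)\ge\ep(L,x)$.

\textup{(iii)} The number $\ep(X)$ is preserved by terminal
modifications and does not decrease under birational contractions.
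\end{lemma}

\begin{proposition}[{\cite[Prop.~1.9]{Z}}]
\label{prop-contr}
If $X$ is klt and $\ep(X)=n$, then there is a birational
contraction from $X$ onto a Fano variety with klt singularities.
\end{proposition}

\subsection*{Varieties of Fano type}
On a $\QQ$-factorial variety of Fano type one can run the $D$-MMP
for any divisor $D$ \cite[Cor.~1.3.2]{BCHM}. The image of a
variety of Fano type under a birational contraction is of Fano
type (see \cite[Lemma~2.8]{Z}).

Put $R_m(X)=H^0(X,\OOO_X(-mK_X))$. A nonzero $s\in R_m(X)$ is a
rational section of $(\wedge^nT_X)^{\otimes m}$, so it makes sense
on every birational model of $X$. Let $\nu_G(s)$ be its order
along a prime divisor $G$ on such a model. If $s$ is regular on a
normal projective model $V$, then
\begin{equation}
\label{eq-discr}
a\bigl(G,V,\tfrac1m\Div_V s\bigr)=-\tfrac1m\,\nu_G(s).
\end{equation}
We say that $s$ is \emph{klt} if $\nu_G(s)<m$ for all $G$. By
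\eqref{eq-discr} this means that $(V,\frac1m\Div_Vs)$ is klt, and
the condition does not depend on $V$.

\begin{lemma}
\label{lemma-klt}
Assume that $X$ is $\QQ$-factorial, $-K_X$ is big, and some
$R_m(X)$ contains a klt section $s$. Then $X$ is of Fano type.
\end{lemma}
\begin{proof}
Write $-K_X\sim_\QQ H+N$ with $H$ ample and $N\ge 0$. Take
$\Delta=\frac{1-\eta}{m}\Div s+\eta N$ with $0<\eta\ll1$.
\end{proof}

\subsection*{Log canonical thresholds}
Let $V$ be klt. Let $\aaa_\bullet=(\aaa_m)$ be a graded sequence
of nonzero ideals on $V$, indexed by the multiples of a fixed
positive integer. Put
\[
v(\aaa_\bullet)=\inf_m\frac{v(\aaa_m)}{m},\qquad
\lct(\aaa_\bullet)=\sup_m\, m\lct(\aaa_m).
\]

\begin{theorem}[{\cite[Th.~1.1]{X}}]
\label{th-Xu}
If $\lct(\aaa_\bullet)<\infty$, then there is a nontrivial
quasi-monomial valuation $v$ such that
$A_V(v)=\lct(\aaa_\bullet)\,v(\aaa_\bullet)$.
\end{theorem}

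If $V$ is smooth and an ideal $\ccc$ has order at most $\mu$ at
every point, then for every prime divisor $G$ over $V$ we have
\begin{equation}
\label{eq-mult}
\ord_G(\ccc)\le\mu\, A_V(\ord_G),
\end{equation}
see \cite[Prop.~9.5.13]{L}.

\subsection*{Local connectedness}
The next result is due to Grothendieck.

\begin{theorem}[{\cite[Exp.~XIII, Th.~2.1]{G}}]
\label{th-conn}
Let $\OOO$ be a complete noetherian local domain of dimension $n$,
and let $f_1,\dots,f_r$ be nonunits with $r\le n-2$. Then the
punctured spectrum of $\OOO/(f_1,\dots,f_r)$ is connected.
\end{theorem}

\section{Proof of Theorem \ref{th-Fano}}
By Theorem \ref{th-known}(i) we may assume that $\ep(X)=n$.
Passing to a terminal modification, we may also assume that $X$ is
$\QQ$-factorial and terminal. Write $R_m=R_m(X)$. The divisor
$-K_X$ is big because $\ep(X)>0$. By Lemma \ref{lemma-klt} it is
enough to find a klt section. We suppose that no $R_m$ contains
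one and derive a contradiction.

For a prime divisor $F$ over $X$ put
\[
b(F)=\inf\bigl\{\nu_F(s)/m \ \big|\ m\ge1,\ 0\ne s\in R_m\bigr\}.
\]

\begin{claim}
\label{claim-F}
There are a $\QQ$-factorial variety $V$ of Fano type birational to
$X$ and a prime divisor $F\subset V$ such that $b(F)>\frac12$ and
$R_m\subset R_m(V)$ for all $m$.
\end{claim}
\begin{proof}
Let $X\dashrightarrow V_0$ be the contraction given by Proposition
\ref{prop-contr}. Then $R_m\subset R_m(V_0)$. For $m$ sufficiently
divisible, let $\aaa_m$ be the base ideal of $R_m$ on $V_0$, and
put $\lambda=\lct(\aaa_\bullet)$. Let $c<\lambda$ be a positive
rational number. By Bertini's theorem the pair
$(V_0,\frac cm\Div s)$ is klt for $m$ sufficiently large and
divisible and $s\in R_m$ general. Since there are no klt sections,
$\lambda\le1$.

We approximate the valuation $v$ of Theorem \ref{th-Xu} by a
divisorial one, as in \cite{LX}. It is an interior point of the
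cone of monomial valuations at a stratum of a simple normal
crossing divisor on a log resolution of $V_0$. On this cone
consider the function
\[
h(w)=A_{V_0}(w)-\lambda\, w(\aaa_\bullet).
\]
The first term is linear and $w(\aaa_\bullet)$ is concave. So $h$
is convex, and hence Lipschitz near $v$. It is homogeneous of
degree one, and $h(v)=0$. By Dirichlet's approximation theorem
there are an integer $q\ge1$ and an integral point $w$ of the cone
with $|w-qv|$ as small as we like. Then $h(w)=q\,h(w/q)<\frac12$.
We have $w=k\ord_F$ for a prime divisor $F$ over $V_0$ and an
integer $k\ge 1$, so $h(\ord_F)<\frac12$. Since $\lambda\le1$,
\[
b(F)=\ord_F(\aaa_\bullet)-a(F,V_0)\ge 1-h(\ord_F)>\tfrac12 .
\]

Now take $c<\lambda$ close to $\lambda$ and put
$\Delta=\frac cm\Div s$, with $m$ and $s$ as above. The pair
$(V_0,\Delta)$ is klt, the divisor
$-(K_{V_0}+\Delta)\sim_\QQ-(1-c)K_{V_0}$ is ample, and
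$a(F,V_0,\Delta)<0$. By \cite[Cor.~1.4.3]{BCHM} there is a
projective birational morphism $V\to V_0$ such that $V$ is
$\QQ$-factorial, $F$ is a divisor on $V$, and no divisor other
than $F$ is exceptional. The crepant pull-back of $\Delta$ is
effective, so $V$ is of Fano type. All sections in $R_m$ are
regular on $V$ because $b(F)>0$.
\end{proof}

\begin{claim}
\label{claim-Pn}
In Claim \textup{\ref{claim-F}} one can take $V=\PP^n$.
\end{claim}
\begin{proof}
Run the $(-F)$-MMP on $V$. All its extremal rays are $F$-positive,
so $F$ is not contracted and the properties in Claim
\ref{claim-F} are preserved. As $-F$ is not pseudo-effective, we
may assume that there is a contraction $V\to Z$ with $\dim Z<n$,
$\rho(V/Z)=1$, and $F$ relatively ample.

Let $\Phi$ be a very general fiber and put
$L=(-K_V-\frac12F)|_\Phi$. Since $b(F)>\frac12$, we have
$\ep(-K_V-\frac12F)\ge n$. By Lemma \ref{lemma-Ses},
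$\ep(L)\ge n$. Now $L$ is numerically proportional to the ample
divisor $F|_\Phi$. Hence $L$ is ample and $-K_\Phi\equiv\alpha L$
with $\alpha>1$. Thus $\ep(\Phi)>n\ge\dim\Phi$, and $\Phi$ is a
projective space by Theorem \ref{th-known}(i). Finally,
$\dim\Phi+1=\ep(\Phi)>n$, so $\Phi=V$.
\end{proof}

\begin{step}
From now on $V=\PP^n$, $b=b(F)$, and $m$ runs through the numbers
$k!$ with $k\gg0$. Put $d=\deg F$. Write the linear system of
$R_m$ on $\PP^n$ as
\[
mb_mF+\Lambda_m,
\]
where $F$ is not a fixed component of $\Lambda_m$. Let $x$ be a
very general point and put $s_m=s(-mK_X,x)$. Taking products of
sections, we see that $b_m\to b$ and $s_m/m\to n$.

The system $\Lambda_m$ has degree $m(n+1-db_m)$ and generates
$s_m$-jets at $x$. So for every line through $x$ there is a member
whose restriction to this line vanishes at $x$ to order exactly
$s_m$. It follows that the base ideal $\ccc_m$ of $\Lambda_m$ has
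order at most $m\mu_m$ at every point, where
\[
\mu_m=n+1-db_m-s_m/m\ \longrightarrow\ 1-db
\]
(cf. \cite[Lemma~5.1]{Z}). In particular, $db\le1$. As
$b>\frac12$, the divisor $F$ is a hyperplane and $b\le 1$.

For a prime divisor $G$ over $\PP^n$ put
\[
A_G=A_{\PP^n}(\ord_G),\qquad f_G=\ord_G(F),\qquad
c_{G,m}=\tfrac1m\ord_G(\ccc_m).
\]
Then
\begin{equation}
\label{eq-two}
c_{G,m}\le\mu_mA_G,\qquad f_G+\frac{c_{G,m}}{n+2}\le A_G .
\end{equation}
The first inequality is \eqref{eq-mult}. For the second, take
$M\in\Lambda_m$ not containing $F$. The divisor
$\frac1{(n+2)m}M|_F$ has degree less than $1$, so it is a klt
boundary on $F$. By inversion of adjunction \cite[Th.~5.50]{KM}
the pair $(\PP^n,F+\frac1{(n+2)m}M)$ is plt.
\end{step}

\begin{step}
Assume that $b<1$. By \eqref{eq-two}, for $m\gg 0$ and all $G$,
\[
b_mf_G+c_{G,m}\le
\Bigl(b_m+\bigl(1-\tfrac{b_m}{n+2}\bigr)\mu_m\Bigr)A_G .
\]
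The coefficient of $A_G$ does not depend on $G$ and tends to
$1-\frac{b(1-b)}{n+2}<1$. Hence a general section in $R_m$ is klt
for $m\gg0$, a contradiction.
\end{step}

\begin{step}
Assume that $b=1$, so that $\mu_m\to0$. If $G$ is a prime divisor
on $X$ and $s\in R_m$ is general, then
\[
0\le\tfrac1m\nu_G(s)=b_mf_G+c_{G,m}-a(G,\PP^n).
\]
By \eqref{eq-two} we have $c_{G,m}\to0$. Therefore
$a(G,\PP^n,F)\le0$.

We now perturb $F$ as in \cite[Cor.~2.10]{Z}. Only finitely many
prime divisors on $X$ are exceptional over $\PP^n$. Take a
hypersurface $D$ which contains their centers and does not contain
$F$. For rational $0<\eta\ll\theta\ll1$ the pair
$(\PP^n,(1-\eta)F+\theta D)$ is klt, and every prime divisor on
$X$ has nonpositive discrepancy with respect to it. Adding a
general effective $\QQ$-divisor, we get a klt boundary of degree
$n+1$ with the same property. It has the form $\frac1m\Div s$ for
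some $m$ and some klt section $s\in R_m(\PP^n)$. By
\eqref{eq-discr}, $s$ is regular on $X$. This is again a
contradiction, and Theorem \ref{th-Fano} follows.
\end{step}

\begin{proof}[Proof of Corollary \textup{\ref{cor-model}}]
Take a small $\QQ$-factorialization of $X$ and run the $(-K)$-MMP.
We obtain a model of Fano type on which $-K$ is nef and big, hence
semiample. So the anticanonical ring is finitely generated. Its
$\operatorname{Proj}$ is a klt Fano variety $V$ with
$R_m(V)=R_m(X)$ for all sufficiently divisible $m$. Thus
$\ep(V)=n$ (cf. \cite[\S 1]{Z}).
\end{proof}

\section{Proof of Theorem \ref{th-rational}}
By Theorem \ref{th-known}(iii) we may assume that $n\ge3$. Take a
terminal modification and run the $K$-MMP. By Lemma
\ref{lemma-Ses}(iii) we may assume that $X$ is $\QQ$-factorial and
terminal and is the total space of a Mori fiber space.

Suppose that the base has positive dimension. A very general fiber
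$\Phi$ satisfies $\ep(\Phi)>n-\frac12>\dim\Phi$. By Theorem
\ref{th-known}(i) it is a projective space, necessarily of
dimension $n-1$. The base is then a curve, which is rational by
Theorem \ref{th-known}(iii). So $X$ is rational by Tsen's theorem.

Thus we may assume that $X$ is a Fano variety with $\rho(X)=1$.
Put $\ep=\ep(X)$ and $\delta=\ep-n+1$. In view of Theorem
\ref{th-known}(i),(ii), it remains to treat the case
\[
\tfrac12<\delta<1 .
\]

\begin{step}
\label{setup}
Let $\sigma\colon Y\to X$ be the blowup of a very general point
$x$, with exceptional divisor $E$. Then $Y$ is a $\QQ$-factorial
terminal Fano variety with $\rho(Y)=2$. The divisor
$-\sigma^*K_X-\ep E$ is nef and not ample, so it defines the
second extremal contraction $\var\colon Y\to Z$. Over $Z$ we have
\begin{equation}
\label{eq-delta}
-K_Y\sim_{\QQ}\delta E .
\end{equation}
The divisor $E$ is $\var$-ample and contains no contracted curves.
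Hence $\var|_E$ is finite and all fibers of $\var$ have dimension
at most $1$. Recall that $Y$ is Cohen--Macaulay,
$\dim\Sing Y\le n-3$, and $R^1\var_*\OOO_Y=0$.
\end{step}

\begin{claim}
\label{claim-small}
The contraction $\var$ is small.
\end{claim}
\begin{proof}
Let $S\subset Y$ be the preimage of the intersection of $n-2$
general very ample divisors on $Z$. It misses $\Sing Y$, so it is
a smooth surface. Every contracted curve $l\subset S$ satisfies
$-K_S\cdot l=\delta\,(E\cdot l)$. Since $1/\delta$ is not an
integer, $l$ is not a $(-1)$-curve. This excludes a divisorial
contraction.

If $\var$ is of fiber type, the same observation shows that $S$ is
a $\PP^1$-bundle over a curve. The curve $E\cap S$ is integral by
Bertini's theorem, and its self-intersection is negative. So it is
a section \cite[V.2.20, V.2.21]{H}. But its degree over the base
is $2/\delta>1$, a contradiction.
\end{proof}

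\begin{claim}
\label{claim-emb}
The restriction $\var|_E$ is a closed embedding, and
$R^1\var_*\OOO_Y(-E)=0$.
\end{claim}
\begin{proof}
Let $\var^+\colon Y^+\to Z$ be the flip \cite[Cor.~1.4.1]{BCHM},
and let $E^+$ be the birational transform of $E$. The pair
$(Y,\delta E)$ is terminal, because $\delta<1$ and $E$ is a smooth
divisor in the smooth locus. By \eqref{eq-delta} the pair
$(Y^+,\delta E^+)$ has the same discrepancies, so it is terminal
too. The variety $Y^+$ is smooth in codimension $2$. Blowing up a
subvariety $W\subset Y^+$ of codimension $2$, we get
$1-\delta\mult_WE^+>0$. As $\delta>\frac12$, the divisor $E^+$ is
smooth in codimension $1$. It is Cohen--Macaulay by
\cite[Cor.~5.25]{KM}, hence normal.

Over $Z$ we have
$-E^+-K_{Y^+}\sim_\QQ\frac{1-\delta}{\delta}K_{Y^+}$, and this
divisor is $\var^+$-ample. By Kawamata--Viehweg vanishing,
$R^1\var^+_*\OOO_{Y^+}(-E^+)=0$. Thus
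$\OOO_Z\to\var^+_*\OOO_{E^+}$ is surjective, and so
$\var(E)=\var^+(E^+)$ is normal. The morphism $E\to\var(E)$ is
finite and birational, hence an isomorphism. The last assertion
follows, since $R^1\var_*\OOO_Y(-E)$ is the cokernel of
$\OOO_Z\to\var_*\OOO_E$.
\end{proof}

\begin{claim}
\label{claim-fiber}
Every one-dimensional scheme fiber of $\var$ is a smooth rational
curve $C$ with $E\cdot C=1$.
\end{claim}
\begin{proof}
By Claim \ref{claim-emb} the fiber $\var^{-1}(o)$ meets $E$ in one
reduced point $p$. Its local ring at $p$ has dimension one and
principal maximal ideal, so it is regular. Every component of the
fiber meets $E$. Hence $C=\var^{-1}(o)_{\mathrm{red}}$ is
irreducible and $E\cdot C=1$. From $R^1\var_*\OOO_Y=0$ we get
$H^1(\OOO_C)=0$, so $C\simeq\PP^1$.

The sheaf $\OOO_Y(E)$ is $\var$-generated, since
$R^1\var_*\OOO_Y=0$ and $\var|_E$ is finite. Further,
$H^0(\OOO_C(-E))=0$, so Claim \ref{claim-emb} gives
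$R^1\var_*\III_C(-E)=0$. By relative Castelnuovo--Mumford
regularity \cite[Ex.~1.8.24]{L} the ideal $\III_C$ is
$\var$-generated. This means that $\III_C=\mm_o\OOO_Y$.
\end{proof}

\subsection*{A general surface through a flipping curve}
Fix such a fiber $C=\var^{-1}(o)$. We cut $Y$ down to a surface as
in \cite[Lemma~8]{LZ}. Over an affine neighborhood of $o$, choose
a finite-dimensional vector space $U$ of functions generating the
ideal $\mm_o$. It also generates $\III_C$. Take general
$y_1,\dots,y_{n-1}\in U$, and let $T$ be the connected component
of
\[
\{y_2=\dots=y_{n-1}=0\}\subset Y
\]
that contains $C$. By Bertini's theorem $T\setminus C$ is a smooth
surface disjoint from $\Sing Y$. At a general point of $C$ the
functions $y_j$ generate $\III_C$, so $T$ is smooth there. Thus
$T$ is Cohen--Macaulay with isolated singularities, hence normal.
By adjunction $K_T$ is $\QQ$-Cartier and $K_T\cdot C=-\delta$.

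Let $\tau\colon\tilde T\to T$ be the minimal resolution, and let
$\tilde C$ be the birational transform of $C$.

\begin{lemma}
\label{lemma-surface}
The variety $Y$ has exactly one singular point $P$ on $C$, and
$y_1,\dots,y_{n-1}$ generate $\III_C$ along $C\setminus\{P\}$. The
point $q\in\tilde C$ over $P$ lies on a rational curve
$\Gamma\subset\tau^{-1}(P)$ which meets $\tilde C$ transversally.
Near $q$ we have $\Div y_1=\tilde C+\Gamma$.
\end{lemma}
\begin{proof}
Write $K_{\tilde T}+B=\tau^*K_T$ and $\Div y_1=\tilde C+D$. Here
$B\ge 0$ is exceptional. The divisor $D\ge 0$ contains all
exceptional curves and does not contain $\tilde C$. Since $\delta$
is not an integer, $\tilde C$ meets some exceptional curve
$\Gamma$. Therefore $\tilde C^2=-D\cdot\tilde C<0$. Also
$K_{\tilde T}\cdot\tilde C\le-\delta<0$. So $\tilde C$ is a
$(-1)$-curve and $D\cdot\tilde C=1$. Hence $D$ meets $\tilde C$
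transversally at a single point $q$, and $D=\Gamma$ near $q$.

The coefficient of $\Gamma$ in $B$ is therefore
$B\cdot\tilde C=1-\delta$. Write $B=(1-\delta)\Gamma+B'$. Then
\[
(K_{\tilde T}+\Gamma)\cdot\Gamma=\delta\,\Gamma^2-B'\cdot\Gamma<0,
\]
so $\Gamma\simeq\PP^1$.

Put $P=\tau(q)$. Along $C\setminus\{P\}$ the surface $T$ is smooth
and $C$ is cut out on it by $y_1$. So the $y_j$ generate $\III_C$
there, and $Y$ is smooth there. As $K_Y\cdot C$ is not an integer,
$Y$ is singular at $P$.
\end{proof}

Let $Y_1\to Y$ be the normalized blowup of $P$. Let $C_1\simeq C$
be the birational transform of $C$, and let $z\in C_1$ be the
point over $P$. Choose $t\in\OOO_{Y,P}$ which restricts to a local
parameter on $C$, and put $w_j=y_j/t$. Note that $P$, $Y_1$ and
$t$ do not depend on the $y_j$.

\begin{lemma}
\label{lemma-smooth}
The variety $Y_1$ is smooth at $z$, with local coordinates
$t,w_1,\dots,w_{n-1}$. The exceptional divisor is given near $z$
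by $t=0$, and the $w_1$-axis is the image of the germ
$(\Gamma,q)$. Moreover,
$N_{C_1/Y_1}\simeq\OOO_{\PP^1}(-1)^{\oplus(n-1)}$.
\end{lemma}
\begin{proof}
We have $\mm_P=(t,U)$. Hence $t$ generates $\mm_P\OOO_{Y_1}$ at
$z$. The functions $u/t$, $u\in U$, are regular near $z$, and
their common zero set there is $C_1$. In a neighborhood of $z$ put
\[
T_1=\{w_2=\dots=w_{n-1}=0\}_{\mathrm{red}}\subset Y_1 .
\]
By Bertini's theorem $T_1\setminus C_1$ is a normal surface with
no component in the exceptional divisor. So $T_1$ is the
birational transform of $T$. It is smooth along
$C_1\setminus\{z\}$. Thus $T_1\setminus\{z\}$ is normal, and
distinct analytic branches of $T_1$ at $z$ can meet only at $z$.
The completion of $\OOO_{Y_1,z}$ is a normal domain of dimension
$n$. By Theorem \ref{th-conn} the analytic germ $(T_1,z)$ is
irreducible.

On $\tilde T$ the function $t$ vanishes along $\Gamma$ and
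restricts to a local parameter on $\tilde C$. So $\Div t=\Gamma$
near $q$, and by Lemma \ref{lemma-surface} the functions $t,w_1$
are local coordinates at $q$. All functions in $\mm_P$ vanish
along $\Gamma$, so $t$ generates $\mm_P\OOO_{\tilde T}$ at $q$.
Thus a neighborhood of $q$ maps to the blowup of $P$. This map
lifts to $Y_1$, because $\tilde T$ is normal and $T_1$ is finite
and birational over its image in the blowup. We get maps of germs
\[
(\tilde T,q)\longrightarrow(T_1,z)
\xrightarrow{\ (t,w_1)\ }(\CC^2,0)
\]
whose composition is an isomorphism. The first map is then a
closed embedding. Since $(T_1,z)$ is irreducible, both maps are
isomorphisms.

Consider
$\Psi=(t,w_1,\dots,w_{n-1})\colon(Y_1,z)\to(\CC^n,0)$. By the
above, the preimage of the $t$-axis is $C_1$, and it maps
bijectively onto this axis. In particular, $\Psi$ is finite. By
Lemma \ref{lemma-surface} it is \'etale along
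$C_1\setminus\{z\}$. So $\Psi$ has degree one and is an
isomorphism.

Finally, $dy_1,\dots,dy_{n-1}$ are global sections of
$N^*_{C_1/Y_1}$ which form a frame outside $z$. Near $z$ we have
$dy_j=t\,dw_j$ along $C_1$. Therefore
$N^*_{C_1/Y_1}\simeq\OOO_{C_1}(z)^{\oplus(n-1)}$.
\end{proof}

\subsection*{The ruling}
Since $P\notin E$, we can regard $P$ as a point of $X$. Let
$X_1\to X$ be the normalized blowup of $P$. Then $Y_1$ is the
blowup of $X_1$ at $x$. Denote by $G\subset X_1$ the prime
exceptional divisor through $z$.

\begin{claim}
\label{claim-ruled}
$X$ is birational to $G\times\PP^1$.
\end{claim}
\begin{proof}
The image $C'\subset X_1$ of $C_1$ is a smooth rational curve in
the smooth locus. By Lemma \ref{lemma-smooth} its normal bundle is
trivial, and it meets $G$ transversally at one point. The Hilbert
scheme of $X_1$ is smooth of dimension $n-1$ at $[C']$. Let
$\mathcal H$ be an irreducible open neighborhood of $[C']$
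consisting of curves with the same properties, and let
$\mathcal U\to\mathcal H$ be the universal family. The evaluation
map $\mathcal U\to X_1$ is \'etale.

The images in $X$ of the curves in $\mathcal H$ pass through $P$
and have anticanonical degree $-\sigma^*K_X\cdot C=\ep$. Let $x'$
be a very general point, and let $\sigma'$, $E'$, $\var'$ be
defined for $x'$ as in \ref{setup}. If one of these curves passes
through $x'$, then $-\sigma'^*K_X-\ep E'$ has nonpositive degree
on its birational transform. So the transform is contracted by
$\var'$ and lies in the fiber through $P$. This fiber is
irreducible by Claim \ref{claim-fiber}. Hence only one curve in
$\mathcal H$ passes through $x'$.

Thus $\mathcal U\to X_1$ is birational and \'etale, that is, an
open embedding. The preimage of $G$ is a section of the
$\PP^1$-fibration $\mathcal U\to\mathcal H$.
\end{proof}

\begin{claim}
\label{claim-G}
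$G$ is rational.
\end{claim}
\begin{proof}
The functions $w_1,\dots,w_{n-1}$ are local coordinates on $G$ at
$z$. Consider the map
\[
\psi=(w_1:\dots:w_{n-1})\colon G\dashrightarrow\PP^{n-2}.
\]
After blowing up $z$, the exceptional divisor is a section along
which $\psi$ is a smooth morphism. So the generic fiber is an
integral curve with a smooth rational point. In particular, it is
geometrically integral.

By Lemma \ref{lemma-smooth}, the component through $z$ of the
fiber over $(1:0:\dots:0)$ is the image of $\Gamma$, hence
rational. A general linear change of $y_1,\dots,y_{n-1}$ gives
another general tuple in $U$. So the same holds for the fiber over
a general point of $\PP^{n-2}$. Therefore the generic fiber has
genus $0$. It has a smooth rational point, so it is rational over
$\CC(\PP^{n-2})$.
\end{proof}

Claims \ref{claim-ruled} and \ref{claim-G} prove Theorem
\ref{th-rational}.

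The inequality $\delta>\frac12$ was used only in Claims
\ref{claim-small} and \ref{claim-emb}. The following example shows
that Claim \ref{claim-emb} can fail for $\delta=\frac12$.

\begin{example}
\label{ex-limit}
Let $n\ge3$, let $f$ be a general cubic form, and let $X$ be the
hypersurface
\[
z_1z_2=f(u_0^2,u_1,\dots,u_{n-1})
\quad\text{in}\quad\PP(1,2,\dots,2,3,3).
\]
This is a rational terminal Fano variety with
$-K_X\sim\OOO(2n-1)$. Take a general point $x$ in the chart
$u_0=1$. There are $n-1$ sections $u_j-c_ju_0^2$ of $\OOO(2)$
vanishing at $x$. The affine tangent hyperplane gives a section of
$\OOO(3)$ with multiplicity $2$ at $x$. These $n$ sections have no
other common zero, so $\ep(\OOO(1),x)\ge\frac12$. If we omit one
of the sections of $\OOO(2)$, the others cut out an irreducible
curve of degree $1$ with a double point at $x$. Hence
$\ep(X)=n-\frac12$. The birational transform $C$ of this curve is
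contracted by $\var$ and satisfies $E\cdot C=2$. So $\var|_E$ is
not an embedding.
\end{example}

\end{document}
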